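\documentclass[12pt,aps,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\pD}{\partial D}

\begin{document}

\title{Strong Forms of the Absence of $\sigma$-criticality in Short-Range Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a recent result of Newman and Stein, no bond of the Edwards-Anderson Ising spin glass lies on the critical droplet boundaries of a positive density of bonds; that is, $\sigma$-criticality of the second kind is absent. We go beyond this in three ways. First, we bound the size of every low-energy excitation in terms of the mean density of a critical droplet boundary. It follows that the two kinds of $\sigma$-criticality are equivalent, and that their absence is equivalent to a finite-volume statement, uniform in the boundary condition: no excitation of bounded or slowly growing energy is space-filling. Given the earlier theorem excluding the first kind, a growing number of couplings can then be varied together over all real values while almost all flexibilities change by $o(1)$. Second, for $d\ge3$ we prove that varying one coupling leaves almost all flexibilities {\it exactly\/} unchanged if and only if critical droplets stay finite in the infinite-volume limit. Third, we sharpen the necessary condition for ground state multiplicity from $\E K_L\gtrsim L$ to $\E\sqrt{K_L}\gtrsim\sqrt L$, where $K_L$ counts the critical droplet boundaries through a bond.
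\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

How much of a spin glass ground state can be controlled by a few couplings? Newman and Stein approached this question through the {\it critical droplet\/} of a bond, which flips when the coupling crosses a critical value, and the {\it flexibility}, which is the distance to that value~\cite{NS00,NS01,NS22}. They distinguished two global instabilities. In $\sigma$-criticality of the first kind, a critical droplet boundary has positive density. In the second kind, one bond lies on the critical droplet boundaries of a positive density of bonds. The first kind was excluded in~\cite{NS26a} and the second in~\cite{NS26b}.

The result of~\cite{NS26b} concerns one coupling and a typical infinite-volume state. It does not treat several couplings at once, finite volumes, or excitations other than critical droplets. Nor does it say whether the flexibilities are really unchanged, or only change by amounts that average to zero. This paper takes up these questions.

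Our first result is an inequality showing that critical droplets control all low-energy excitations. We deduce that the absence of either kind of $\sigma$-criticality is equivalent to the absence, uniformly in the boundary condition, of space-filling excitations of bounded energy. These are the excitations predicted by replica symmetry breaking and sought in~\cite{KM00,PY00}. We also deduce stability of the flexibilities when a growing number of couplings are varied. The main theorem of~\cite{NS26b} is one consequence, and its proof is not used.

Our second result decides when the strongest form of stability holds. For $d\ge3$, if critical droplets fail to stay finite, even with boundaries of zero density, then one coupling alters a positive density of flexibilities. Our third result strengthens the necessary condition for ground state multiplicity found in~\cite{NS26b}.

The exclusion of the first kind in~\cite{NS26a} is quoted below as Theorem~\ref{thm:quoted}. We have not rederived it, and only Corollary~\ref{cor:main} depends on it. All our other results are unconditional. We do not determine whether critical droplets are in fact finite, or how many ground states there are.

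The paper is arranged as follows. Sect.~\ref{sec:gs} contains definitions and basic facts. Sect.~\ref{sec:excite} treats low-energy excitations and the two kinds of $\sigma$-criticality. Sect.~\ref{sec:exact} treats exact stability, and Sect.~\ref{sec:necessary} the necessary condition for multiplicity.

\section{Ground states, critical droplets, and metastates}
\label{sec:gs}

Let $\Lambda\subset\mathbb Z^d$, $d\ge2$, be a box with bond set $E(\Lambda)$. We write $\Lambda_L$ for the centered cube of side $L$ and $E_L=E(\Lambda_L)$. For a spin configuration $s$ and a bond $e=\langle x,y\rangle$ put $s_e=s_xs_y$. We identify $s$ with $-s$, and a bond with its dual. The Edwards-Anderson (EA) Hamiltonian~\cite{EA75} is
\begin{equation}
H_\Lambda(s)=-\sum_{e\in E(\Lambda)}J_es_e+\Phi(s).
\end{equation}
The $J_e$ are i.i.d.\ with a law $\nu$ that has no atoms and has full support on $\mathbb R$. Further assumptions will be stated where they are needed.

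A {\it boundary condition\/} $\Phi$ is any random, flip-invariant, real function of the boundary spins of $\Lambda$ that is independent of the couplings in $E(\Lambda)$. Free, periodic, antiperiodic and fixed conditions are included, by absorbing the extra bonds into $\Phi$. Almost surely, distinct configurations have distinct energies. Constants $c,C$ never depend on $L$.

\medskip
{\bf Definition} [Newman-Stein~\cite{NS00}]. Let $\sigma$ be the ground state, and let $\sigma^e$ be the lowest configuration with $s_e=-\sigma_e$. The {\it critical droplet boundary\/} of $e$ is $\pD(e)=\sigma\triangle\sigma^e$, where $s\triangle s'=\{b:s_b\ne s'_b\}$. The {\it critical value\/} $J_c(e)$ is the value of $J_e$ at which $\sigma$ and $\sigma^e$ have equal energy. The {\it flexibility\/} is $f_e=|J_e-J_c(e)|$. We also put $K^{(b)}=\#\{e:b\in\pD(e)\}$.

\begin{lemma}[cf.~\cite{NS22}]
\label{lem:basic}
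Let $b\ne e$.

(i) The unordered pair $\{\sigma,\sigma^e\}$ and $J_c(e)$ do not depend on $J_e$, and $H(\sigma^e)-H(\sigma)=2f_e$.

(ii) As a function of $J_b$, $J_c(e)$ is continuous. It has slope $\pm1$ on the interval, possibly empty, where $b\in\pD(e)$, and slope zero elsewhere.

(iii) Move $J_b$ a distance $\delta$ toward $J_c(b)$ without reaching it. If $b\in\pD(e)$ at the start, this remains true and $f_e$ drops by $\delta$. If $b\notin\pD(e)$ at the end, $f_e$ is unchanged. In no case does $f_e$ increase.
\end{lemma}

{\bf Proof.} The four minimizers with prescribed $(s_b,s_e)$ do not depend on $J_b,J_e$, and their energies are affine in these two couplings. Comparing them gives each statement.~$\diamond$

\medskip
We use the excitation metastate of~\cite{NS00,NS01,ADNS10} in the following form.

\medskip
{\bf Definition.} A {\it translation-covariant metastate\/} is a translation-invariant joint law of the i.i.d.\ couplings on $\mathbb Z^d$ and of boundary conditions $\Phi_\Lambda$, one for each box, normalized by $\min\Phi_\Lambda=0$, such that:

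(1) the couplings in $E(\Lambda)$ are independent of $\Phi_\Lambda$ and the remaining couplings;

(2) for $\Lambda\subset\Lambda'$, minimizing $H_{\Lambda'}$ over the spins outside $\Lambda$ gives $H_\Lambda$ up to a constant.

\medskip
By (2), the quantities $\sigma,\sigma^e,J_c(e)$ computed in different boxes are compatible, so they are defined on $\mathbb Z^d$. By (1), resampling one coupling produces another sample of the same metastate.

\medskip
{\bf Definition} [Newman-Stein~\cite{NS22,NS26b}]. A metastate is {\it $\sigma$-critical of the first kind\/} if, with positive probability, some $\pD(e)$ has positive upper density. It is {\it $\sigma$-critical of the second kind\/} if, with positive probability, there is a bond $b$ such that $\{e:b\in\pD(e)\}$ has positive upper density for an open interval of values of $J_b$.

\begin{lemma}
\label{lem:limit}
Take any boundary conditions on cubes of side tending to infinity, and view each cube from a uniformly chosen site. Along a subsequence these systems converge to a translation-covariant metastate, and the probabilities $\Prob(b\in\pD(e))$ converge.
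\end{lemma}

{\bf Proof.} Define $\Phi_\Lambda$ by minimizing over the spins outside $\Lambda$. If $\Lambda$ avoids the boundary of the cube, the oscillation of $\Phi_\Lambda$ is at most twice the sum of $|J_e|$ over the bonds leaving $\Lambda$. This gives tightness. Properties (1) and (2) pass to the limit, and the random origin makes the limit translation-invariant. The limit has no energy ties, so $\{b\in\pD(e)\}$ is a continuity set.~$\diamond$

\begin{theorem}[Newman-Stein~\cite{NS26a}, Theorem 4.13, as restated in~\cite{NS26b}]
\label{thm:quoted}
If $\nu$ is also symmetric and has finite variance, no translation-covariant metastate is $\sigma$-critical of the first kind.
\end{theorem}

\section{$\sigma$-criticality and low-energy excitations}
\label{sec:excite}

For a box with $N$ bonds and a given boundary condition, define
\[
\kappa=\frac1{N^2}\sum_{b,e}\Prob\bigl(b\in\pD(e)\bigr)=\frac1{N^2}\sum_b\E K^{(b)},\qquad
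Z(M)=\frac1N\max_{s:\,H(s)\le H(\sigma)+M}|s\triangle\sigma| .
\]
Thus $\kappa$ is the mean density of a critical droplet boundary, and $Z(M)$ is the largest fraction of bonds changed by {\it any\/} excitation of energy at most $M$.

\begin{proposition}
\label{prop:ineq}
Given $\epsilon>0$, choose $r\in(0,1]$ so that every interval of length $r$ has $\nu$-measure at most $\epsilon$. Then for every box, boundary condition, $M\ge0$ and integer $k\ge1$,
\begin{equation}
\label{eq:ineq}
\E Z(M)\le4\epsilon+\frac1{\epsilon r}\Bigl(\frac M{2k}+k^22^k\kappa\Bigr).
\end{equation}
In particular, if $\nu$ has a bounded density, then $\E Z(M)\le C\bigl[(1+M)/\log(1/\kappa)\bigr]^{1/3}$ with $C=C(\nu)$.
\end{proposition}

{\bf Proof.} Choose bonds $e_1,\dots,e_k$ independently and uniformly, and independent variables $J'_1,\dots,J'_k$ with law $\nu$. When the bonds are distinct and $A\subset\{1,\dots,k\}$, let $J^A$ be obtained from $J$ by replacing $J_{e_i}$ with $J'_i$ for $i\in A$. Let $\mathcal N$ be the event that the bonds are distinct and
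\[
\sigma_{e_j}(J^A)=\sigma_{e_j}(J^{A\cup\{i\}})\qquad\text{for all $A$ and all $i\ne j$.}
\]
Replacing $J_{e_i}$ can change $\sigma_{e_j}$ only if $e_j\in\pD(e_i)$, and $J^A$ has the law of $J$. Since $\kappa\ge1/N$, a union bound gives $\Prob(\mathcal N^c)\le k^22^k\kappa$.

Now let $A$ be the set of $i$ for which $J'_i$ lies strictly between $J_{e_i}$ and $J_c(e_i)$, and put $Y_i=|J_{e_i}-J'_i|\mathbf 1_{i\in A}$. No single replacement with $i\in A$ changes $\sigma$. On $\mathcal N$, therefore, $\sigma(J^A)$ agrees with $\sigma$ on $e_1,\dots,e_k$. No other couplings were changed, so $\sigma(J^A)=\sigma$.

Let $s$ attain the maximum in $Z(M)$, chosen as a function of $J$ and $\Phi$. Passing from $J$ to $J^A$ lowers $H(s)-H(\sigma)$ by $2\sum_iY_i\mathbf 1\{e_i\in s\triangle\sigma\}$. On $\mathcal N$ this is at most $M$. Replacing $Y_i$ by $\min(Y_i,1)$ and taking expectations gives
\[
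\E\Bigl[\frac1N\sum_{e\in s\triangle\sigma}\psi_e\Bigr]\le\frac M{2k}+k^22^k\kappa,\qquad
\psi_e=\int_{I_e}\min(|J_e-t|,1)\,\nu(dt),
\]
where $I_e$ is the interval between $J_e$ and $J_c(e)$. If $\nu(I_e)\ge2\epsilon$, then $\psi_e\ge\epsilon r$. Since $J_e$ is independent of $J_c(e)$, we have $\Prob(\nu(I_e)<2\epsilon)\le4\epsilon$. This proves~(\ref{eq:ineq}).

For the last claim take $k=\lfloor\frac12\log_2(1/\kappa)\rfloor$, so that $k^22^k\kappa\le4/k$. Take $r$ proportional to $\epsilon$ and optimize over $\epsilon$. If this $k$ is zero the claim is trivial.~$\diamond$

\begin{lemma}
\label{lem:kinds}
For a translation-covariant metastate, let $g(R)$ be the value of $\kappa$ in $\Lambda_R$. The absence of either kind of $\sigma$-criticality is equivalent to $g(R)\to0$.
\end{lemma}

{\bf Proof.} Consider the average of $\Prob(b\in\pD(e))$ over $b\in E_R$ with $e$ fixed. By translation invariance, it is at most $Cg(3R)$ for large $R$. Conversely, $g(R)$ is at most $C$ times the sum of these averages at scale $3R$ over the bonds $e$ at the origin. The same holds with $b$ fixed and $e$ averaged. By bounded convergence, the absence of either kind therefore gives $g(R)\to0$. For the second kind we use here that positive density at the actual value of $J_b$ persists on an interval, by Lemma~\ref{lem:basic}(iii).

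Now suppose $g(R)\to0$. By~(\ref{eq:ineq}), the mean of $Z(M)$ in $\Lambda_R$ tends to zero for every $M$. On $\{2f_e\le M\}$, the restriction of $\sigma^e$ to any box has excitation energy at most $M$. Tile $\mathbb Z^d$ by translates of $\Lambda_R$. The upper density of $\pD(e)$ is at most $O(1/R)$ plus the average of $Z(M)$ over the tiles. That average exists by the ergodic theorem and has mean tending to zero. So the first kind is absent.

For the second kind fix $b$. Write $f_e(t)$ and $\mathcal S(t)=\{e:b\in\pD(e)\}$ for the quantities at $J_b=t$. Let $t,t'$ be independent with law $\nu$. By the ergodic theorem, the spatial average $u(t)$ of $1-\exp(-f_e(t))$ exists, and so does $u(t')$. By Fatou's lemma, $\mathcal S(t')$ has {\it lower\/} density zero.

Suppose $t'$ lies between $t$ and $J_c(b)$. By Lemma~\ref{lem:basic}(iii), $u(t)-u(t')$ is at most the lower density of $\mathcal S(t')$, so it is zero. It is also at least a positive multiple of the upper density of $\{e\in\mathcal S(t):f_e(t)\le M\}$. The density of $\{e:f_e(t)>M\}$ tends to zero as $M\to\infty$, so $\mathcal S(t)$ has upper density zero. Because $\nu$ has full support, this holds for $\nu$-almost every $t$. By monotonicity it holds for every $t\ne J_c(b)$.~$\diamond$

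\begin{theorem}
\label{thm:equiv}
The following are equivalent. The suprema run over all boundary conditions on $\Lambda_L$.

(a) No translation-covariant metastate is $\sigma$-critical of the first kind.

(b) No translation-covariant metastate is $\sigma$-critical of the second kind.

(c) $\sup_\Phi\kappa\to0$ as $L\to\infty$.

(d) There is a sequence $M_L\to\infty$ such that $\sup_\Phi\E Z(M_L)\to0$.
\end{theorem}

{\bf Proof.} Lemma~\ref{lem:kinds} gives (a)$\Leftrightarrow$(b). It also gives (c)$\Rightarrow$(a), because a metastate supplies a boundary condition on each cube.

For (d)$\Rightarrow$(c), note that $\kappa\le\E Z(M)+N^{-1}\sum_e\Prob(2f_e>M)$. If $e$ has an interior endpoint, flipping that spin shows that $f_e$ is at most the sum of $|J_b|$ over the $2d$ bonds there. The remaining bonds are a fraction $O(1/L)$.

For (a)$\Rightarrow$(d), it suffices by a diagonal argument to treat fixed $M$. Suppose $\E Z(M)\ge c$ along some sequence of cubes and boundary conditions, and pass to a limit as in Lemma~\ref{lem:limit}. An excitation of energy at most $M$ restricts to such an excitation in every sub-box, with the induced boundary condition. Hence $Z(M)$ is at most $O(R/L)$ plus the average of $Z(M)$ over the translates of $\Lambda_R$ inside $\Lambda_L$. Apply~(\ref{eq:ineq}) to each translate and let $L\to\infty$:
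\[
c\le4\epsilon+\frac1{\epsilon r}\Bigl(\frac M{2k}+k^22^kg(R)\Bigr).
\]
By Lemma~\ref{lem:kinds}, $g(R)\to0$. Letting $R\to\infty$, then $k\to\infty$, then $\epsilon\to0$ gives a contradiction.~$\diamond$

\medskip
On the torus the law of $K^{(b)}$ does not depend on $b$, so (c) gives $\E K^{(b)}=o(L^d)$. This lets us pass from one coupling to many. For a set $S$ of bonds, let $\mathrm{osc}_S(e)$ be the oscillation of $f_e$ as the couplings in $S$ range over all of $\mathbb R^S$.

\begin{proposition}
\label{prop:many}
Suppose (a)--(d) hold. There are $k_L\to\infty$ and $\epsilon_L\to0$ such that, for every deterministic set $S$ of $k_L$ bonds of the torus of side $L$,
\[
\E\,\#\{e:\mathrm{osc}_S(e)>\epsilon_L\}\le\epsilon_LL^d .
\]
\end{proposition}

{\bf Proof.} It suffices to show that the left side is $o(L^d)$, uniformly in $S$, for fixed $k=|S|$ and fixed $\epsilon$. Let $e$ have no endpoint in common with $S$.

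For each possible pattern $\eta$ of bond products on $S$, let $c_\eta$ be the critical value of $e$ under the constraint $s_S=\eta$. For all $J_S$, $J_c(e)$ lies between $\min c_\eta$ and $\max c_\eta$. Given $\delta>0$, choose $T$ so that, with probability at least $1-\delta$, the $|J_b|$ on the other bonds touching $S$ sum to less than $T$. On that event, setting $J_S=T\eta$ enforces the constraint and gives $J_c(e)=c_\eta$. So the whole oscillation of $J_c(e)$ occurs within $[-T,T]^S$.

Suppose it exceeds $\epsilon$. Then changing one coordinate $J_b$ within this cube changes $J_c(e)$ by more than $\epsilon/k$. By Lemma~\ref{lem:basic}(ii), the change is still at least $\epsilon/2k$ after each other coordinate is moved by at most $\epsilon/4k^2$. For all such values of the other coordinates, $b\in\pD(e)$ on an interval of $J_b\in[-T,T]$ of length at least $\epsilon/2k$. By full support, this set of $J_S$ has probability at least $c=c(k,\epsilon,T)>0$. Therefore
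\[
\Prob(\mathrm{osc}_S(e)>\epsilon)\le\delta+c^{-1}\sum_{b\in S}\Prob(b\in\pD(e)).
\]
Sum over $e$, use $\E K^{(b)}=o(L^d)$, and let $\delta\to0$.~$\diamond$

\medskip
Combining these results with Theorem~\ref{thm:quoted} gives our strengthening of~\cite{NS26b}, whose main result is statement (b).

\begin{corollary}
\label{cor:main}
If $\nu$ is also symmetric and has finite variance, then (a)--(d) and the conclusion of Proposition~\ref{prop:many} hold in every dimension $d\ge2$.
\end{corollary}

{\bf Remark.} If the couplings are changed by $h$, the new ground state has excitation energy at most $2\sum_e|h_e|$ in the old system. So (d) covers all changes with $\sum_e|h_e|\le M_L/2$, even those whose locations are chosen with knowledge of $J$.

\medskip
{\bf Remark.} Space-filling critical droplets were related to low-energy interfaces in infinite volume in~\cite{NS22,NS24,NS26a}, and droplet sizes to disorder chaos in~\cite{ANS19}. Statement (d) differs in concerning all configurations of a finite system at once, under every boundary condition, and in coming with the explicit bound~(\ref{eq:ineq}).

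\section{Exact stability and finiteness of critical droplets}
\label{sec:exact}

In this section we work on the torus of side $L$ with $d\ge3$. We assume that $\nu$ has a bounded, continuous, strictly positive density $\rho$, as in the Gaussian case.

\medskip
{\bf Definition.} Bonds $b$ and $e$ {\it interact\/} if $b=e$, or if $f_e$ is not constant as $J_b$ ranges over $\mathbb R$. Put
\[
\chi(R)=\limsup_{L\to\infty}\frac1{|E_R|^2}\sum_{b,e\in E_R}\Prob(b\text{ and }e\text{ interact}).
\]

Let $\mathcal E_{\alpha\beta}$ be the minimum energy with $s_b=\alpha$ and $s_e=\beta$, and let $I=\mathcal E_{++}-\mathcal E_{+-}-\mathcal E_{-+}+\mathcal E_{--}$. The interval in Lemma~\ref{lem:basic}(ii) has length $|I|/2$. So distinct bonds interact exactly when $I\neq0$, and the relation is symmetric.

\begin{theorem}
\label{thm:exact}
If critical droplets are tight, that is, if
\[
\lim_{n\to\infty}\limsup_{L\to\infty}\Prob(|\pD(b)|>n)=0,
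\]
then $\chi(R)\to0$. Otherwise $\liminf_{R\to\infty}\chi(R)>0$.
\end{theorem}

The main idea is a surgery in the spirit of Burton and Keane~\cite{BK89}. Two large droplets that do not interact can be joined by a thin neck into one critical droplet. A mass-transport count (cf.~\cite{BLPS99}) shows that such necks are too rare. We need three lemmas. For a set $U$ of sites, $\partial U$ is the set of bonds leaving $U$.

\begin{lemma}
\label{lem:three}
Almost surely, if $b$ and $e$ do not interact, then $\pD(b)\cap\pD(e)=\emptyset$. Removing both sets leaves exactly three components $P_b,Q,P_e$, with $\partial P_b=\pD(b)$ and $\partial P_e=\pD(e)$. The four minimizers defining $I$ are obtained from $\sigma$ by flipping neither, one, or both of $P_b,P_e$.
\end{lemma}

{\bf Proof.} $I$ equals one of finitely many linear forms in $J$, determined by the four minimizers. A nonzero form vanishes with probability zero. So if $I=0$, then $\sigma_a-\sigma^b_a-\sigma^e_a+\sigma'_a=0$ for every bond $a$, where $\sigma'$ is the fourth minimizer. Hence the two boundaries are disjoint and $\sigma'=\sigma\sigma^b\sigma^e$.

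Since $I=0$, we can tune $J_b,J_e$ so that these four configurations are precisely the ground states. Let $X$ be a component. Flipping $X$ has a nonnegative cost in each of the four, and the four costs sum to zero. So flipping $X$ in $\sigma$ gives a ground state, and $\partial X$ is $\pD(b)$, $\pD(e)$, or their union.

Thus every component contains an endpoint of $b$ or of $e$. The two components at $b$ and the two at $e$ have one in common, because the torus is connected. They do not have both in common, because $\pD(b)\ne\pD(e)$.~$\diamond$

\medskip
For a pair $\pi=\{s,s'\}$ of distinct configurations put $\partial\pi=s\triangle s'$. The {\it sides\/} of $\pi$ are the two sets on which $s_xs'_x$ is constant.

\begin{lemma}
\label{lem:palm}
The weight $m(\pi)=\E\bigl[\rho(J_c(b));\{\sigma,\sigma^b\}=\pi\bigr]$ is the same for all $b\in\partial\pi$. If $m(\pi)>0$, both sides are connected. If $u(\pi,x)\ge0$ is invariant under joint translations and $\sum_xu(\pi,x)\le\alpha|\partial\pi|$, then for every site $x$,
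\begin{equation}
\label{eq:transport}
\sum_\pi m(\pi)u(\pi,x)\le d\,\|\rho\|_\infty\,\alpha .
\end{equation}
\end{lemma}

{\bf Proof.} Consider the part of the hyperplane $H(s)=H(s')$ on which $s,s'$ are ground states. Then $m(\pi)$ is the integral of $\prod_a\rho(J_a)$ over this set, in the coordinates other than $J_b$. The normal vector has entries of equal modulus on $\partial\pi$, so changing $b$ has unit Jacobian.

On this set $s,s'$ are almost everywhere the only ground states. Flipping a component of a side has opposite costs in $s$ and $s'$, hence zero cost, so the component is the whole side.

Finally, $\sum_\pi m(\pi)|\partial\pi|=\sum_b\E\rho(J_c(b))\le dL^d\|\rho\|_\infty$. Translation invariance gives~(\ref{eq:transport}).~$\diamond$

\medskip
Let $U$ be a connected proper subset of the torus. For $X\subset U$, let $w_U(X)$ be the number of bonds from $X$ to $U^c$. A {\it split at\/} a cut vertex $v$ of $U$ is a partition $\{X,U\setminus X\}$ in which $X$ is a component of $U\setminus v$. Each such $X$ has $w_U(X)\ge1$, since $|\partial X|\ge2d$ and fewer than $2d$ of these bonds end at $v$. A cut vertex has a site of $U^c$ in the $3^d$-cube around it, so there are at most $C|\partial U|$ splits.

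Two distinct splits $a,a'$ do not cross: some part of $a$ is disjoint from some part of $a'$. For splits at different vertices $v,v'$, this is because one part of $a$ is connected and avoids $v'$. Let $w(a,a')$ be the weight $w_U$ of the intersection of the other two parts. Call $a$ {\it $(n,A)$-good\/} if both its parts have weight at least $n$ and
\[
\sum_{a'\ne a}\frac1{1+w(a,a')}\le A .
\]
For $x\in U$ put $h_U(x)=\sum_v1/w_U(X_v)$. Here $v\ne x$ runs over the cut vertices, and $X_v$ is the component of $U\setminus v$ containing $x$.

\begin{lemma}
\label{lem:count}
(i) The sum of $h_U(x)$ over the sites $x\in U$ adjacent to $U^c$ is at most $C|\partial U|$.

(ii) For $n\ge2$, there are at most $C(1+A)|\partial U|/\log n$ splits that are $(n,A)$-good.
\end{lemma}

{\bf Proof.} For (i), each component of each $U\setminus v$ contributes at most one.

For (ii), let $N$ be the number of good splits and $\beta=|\partial U|$. Being non-crossing, the good splits are the edges of a tree whose nodes partition $U$. Each leaf has weight at least $n$, so there are at most $\beta/n$ leaves. The edges therefore form at most $2\beta/n$ paths whose inner nodes have degree two.

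For $1\le j\le Nn/4\beta$, at least $N/2$ pairs of edges lie $j$ steps apart on one of these paths. The sum of $1+w(a,a')$ over such pairs is at most $N+j\beta\le Cj\beta$. The Cauchy-Schwarz inequality gives
\[
NA\ge\sum_{1\le j\le Nn/4\beta}\frac{N^2}{4Cj\beta}\ge\frac{N^2}{4C\beta}\log\frac{Nn}{4\beta}.
\]
So either $N\le4\beta/\sqrt n$ or $N\le8CA\beta/\log n$.~$\diamond$

\medskip
{\bf Proof of Theorem~\ref{thm:exact}.} Suppose first that critical droplets are tight. Let $\pD^\pm(e)$ be the critical droplet boundary of $e$ under the constraint $s_b=\pm1$. If both are disjoint from $\pD(b)$, each can be flipped at the same cost in either constrained ground state, and then $I=0$.

For $b$ not touching $e$, $\pD^\pm(e)$ is the actual boundary $\pD(e)$ whenever $\pm J_b$ exceeds the sum of the adjacent $|J_a|$. Since $\nu$ has unbounded support in both directions, $|\pD^\pm(e)|$ is tight, uniformly in $b$. A boundary with connected sides and at most $n$ bonds has diameter bounded in terms of $n$. So distant bonds interact with small probability, and $\chi(R)\to0$.

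Now suppose that tightness fails but $\liminf\chi(R)=0$. Along a subsequence of $L$ there are $n_L\to\infty$ and $\theta>0$ with $\Prob(|\pD(b)|\ge n_L)\ge\theta$. Call such droplets {\it large}. Let $B(x,r)$ be the ball in graph distance. Put $r_0=10d^2$, and let $k$ exceed the number of bonds touching a ball of radius $3r_0$.

\medskip
{\it Step 1: two large droplets with room between them.} Choose $o$ uniformly in $\Lambda_R$, $b$ uniformly in $E_R$, and $e_1,\dots,e_k$ uniformly in $o+E_{R_1}$. By Jensen's inequality, all $k+1$ droplets are large with probability at least $\theta^{k+1}-O(R_1/R)$. As $L\to\infty$, two of the $e_j$ interact with probability at most $k^2\chi(R_1)+o(1)$. The bond $b$ interacts with some bond touching $B(o,dR_1)$ with probability at most $CR_1^d(\chi(R)+R_1/R)+o(1)$.

Fix $R_1$, and then $R$, so that these errors are small. With probability at least $\theta^{k+1}/2$, the $k+1$ droplets are then large and pairwise non-interacting, and $\pD(b)$ does not touch $B(o,dR_1)$.

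Let $P$ be the side of $\pD(b)$ not containing $o$, and let $z\in P$ be nearest to $o$. The sets $\pD(e_j)$ are disjoint, so one of them, say $\pD(e)$, does not touch $B(z,3r_0)$. In Lemma~\ref{lem:three} for this pair, $P_b=P$. Write $P'=P_e$, and note that $P'$ misses $B(z,3r_0)$.

Let $z=x_0,x_1,\dots,x_\ell=o$ be a shortest path. The balls $B(x_i,i-1)$ increase with $i$, miss $P$, and are adjacent to $z$. The last of them meets $P'$. Let $i$ be the last index for which $B=B(x_i,i-1)$ misses $P'$; then $i\ge r_0$. Let $B'$ be the largest ball around $x_{i+1}$ that misses $P'$. Its radius is $i-1$ or $i-2$, and it is adjacent to some $y\in P'$. Thus $B\cup B'\subset Q$, and $y$ is more than $3r_0$ from $z$.

\medskip
{\it Step 2: a neck.} Let $B^0=B(x_i,i-1-3d)$. Starting next to $z$, draw a straight stalk inward until it meets $B^0$, in a coordinate direction in which $z-x_i$ is largest in modulus. Draw a stalk from next to $y$ in the same way, using $y-x_{i+1}$. Each stalk has at most $3d+2$ sites, and its first site is its {\it tip}. Let $W$ be the union of $B^0$ and the two stalks, and let $G=(B\cup B')\setminus W$. We check two properties.

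First, {\it every neighbor of $W$ outside $B\cup B'$, other than $y$ and $z$, is adjacent to $G$.} Only the tips have neighbors outside $B\cup B'$. A lateral neighbor of a tip enters $G$ when moved one step inward, parallel to the stalk.

Second, {\it $G$ is connected.} The shell $(B\cup B')\setminus B^0$ is connected. Consider the $3^{d-1}-1$ sites surrounding the $d$th site of a stalk in the perpendicular hyperplane. They lie in $G$, and they form a connected ring because $d\ge3$. Every neighbor of the stalk in $G$ is joined to this ring within $G$ by a segment parallel to the stalk, since the distances to both centers are monotone along such a segment. So paths in the shell can be rerouted around the stalks.

Put $U=P\cup W\cup P'$, and let $v$ be the tip next to $y$. It is the only site of $P\cup W$ adjacent to $P'$. So $a=\{P',P\cup W\}$ is a split of $U$ at $v$, and both parts have weight at least $n_L-C$. We claim that
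\begin{equation}
\label{eq:harm}
\sum_{a'\ne a}\frac1{1+w(a,a')}\le C\bigl(1+h_P(z)+h_{P'}(y)\bigr).
\end{equation}
Splits at sites in or next to $W$ contribute at most $C$. Let $a'$ be a split at any other site $v'\in P'$. Then $v'$ is a cut vertex of $P'$, and the set weighed in $w(a,a')$ contains the component $Y$ of $P'\setminus v'$ containing $y$. Since $w_U(Y)\ge w_{P'}(Y)-C$, these splits contribute at most $Ch_{P'}(y)$. Sites of $P$ are handled in the same way, which proves~(\ref{eq:harm}).

For any bond $b$ and site $x$, (\ref{eq:transport}) and Lemma~\ref{lem:count}(i) give
\[
\E\bigl[\rho(J_c(b))\,h(x);\ x\text{ is an endpoint of a bond of }\pD(b)\bigr]\le C,
\]
where $h$ refers to the side containing $x$. The variable $J_c(b)$ is tight and $\rho$ is positive and continuous. There are only boundedly many choices of $b,e,y,z$. So, after discarding an event of small probability, the split $a$ is $(n_L-C,A)$-good for a constant $A$.

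\medskip
{\it Step 3: making $U$ a critical droplet.} Fix a box $\Lambda$, independent of $L$, containing all the local objects above in its interior. Let $H_\Lambda$ carry the boundary condition induced by the outside couplings. Discarding another small event, we may assume that the couplings touching $\Lambda$ are bounded by a constant, and that the values of $H_\Lambda$ are separated by a constant $\gamma>0$. The latter uses the boundedness of $\rho$. Call the remaining event $\mathcal G$. Its probability is at least $c$.

Given a realization in $\mathcal G$, we construct new couplings $J^*$ in $\Lambda$. We describe them in the gauge where $\sigma\equiv1$.

\begin{itemize}
\item Tune $J_b,J_e$ so that the four minimizers of Lemma~\ref{lem:three} are degenerate. Every other configuration on $\Lambda$ then lies at least $\gamma$ higher.
\item For each bond from $W$ to a site $x\notin B\cup B'\cup\{y,z\}$, add its coupling to a bond from $G$ to $x$. Add the couplings of the two bonds from the tips to $y$ and $z$ to a bond between $W$ and $G$. Remove the old couplings of all bonds touching $W$.
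\item Add a large constant to every bond inside $G$ and every bond inside $W\cup\{y,z\}$.
\end{itemize}

Both $G$ and $W\cup\{y,z\}$ are connected, so every low-energy configuration is now constant on each. Resetting $W$ to the value on $G$ maps such configurations bijectively to those that are constant on $B\cup B'$ and have $s_y=s_z$. By construction, the new energy of a configuration equals the tuned old energy of its image, up to a constant. Of the four old ground states, exactly two satisfy $s_y=s_z$: $\sigma$, and $\sigma$ flipped on $P\cup P'$.

Hence the new minimizers on $\Lambda$ are $\sigma$ and $\sigma$ flipped on $U$, with a gap of at least $\gamma$. Their values on the boundary of $\Lambda$ have not changed, so neither have their optimal continuations outside $\Lambda$. Call this pair $\pi^*$.

The vector $J^*$ is bounded by a constant. For all couplings in $\Lambda$ within a constant distance $\delta$ of $J^*$, the members of $\pi^*$ remain the two lowest configurations on $\Lambda$. Then $\{\sigma,\sigma^{b'}\}=\pi^*$ for each $b'\in\partial\pi^*\cap E(\Lambda)$, and $J_c(b')$ is bounded.

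Let $u(\pi,x)$ indicate that a side of $\pi$ has an $(n_L-C,A)$-good split at $x$. For every choice of the outside couplings compatible with $\mathcal G$, we have just shown that
\[
\E\Bigl[\,\sum_{b'\in E(\Lambda)}\sum_{x\in\Lambda}\rho(J_c(b'))\,u(\{\sigma,\sigma^{b'}\},x)\Bigm|\text{outside couplings}\Bigr]\ge c .
\]
Averaging gives $\sum_\pi m(\pi)u(\pi,0)\ge c'$. But a split occurs at no more than two sites, so (\ref{eq:transport}) and Lemma~\ref{lem:count}(ii) bound this sum by $C/\log n_L$, which tends to zero. This contradiction completes the proof.~$\diamond$

\medskip
{\bf Remark.} The results of~\cite{NS26a,NS26b} leave open the existence of infinite critical droplets with boundaries of zero density. Theorem~\ref{thm:exact} shows that tightness is exactly what separates ``almost all flexibilities change negligibly'' from ``almost all flexibilities do not change''.

\section{A stronger necessary condition for ground state multiplicity}
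\label{sec:necessary}

We return to $d\ge2$, assume that $\nu$ is symmetric, and write $K_L^{(b)}$ for $K^{(b)}$ on the torus. No density is needed. Fix a coordinate direction. A {\it seam\/} is the set of bonds joining two consecutive hyperplanes perpendicular to it. Reversing the signs of the couplings on a seam imposes antiperiodic boundary conditions.

Let $p_L(b)$ be the probability that this changes $\sigma_b$, for a seam not containing $b$. Two seams are related by flipping the slab between them, so $p_L(b)$ does not depend on the seam.

In~\cite{NS26b}, multiplicity is called {\it observable\/} if, with positive probability, this change of boundary condition alters a fixed window in a positive fraction of the volumes of a sequence. It is shown there that this forces $\limsup_L\E K_L^{(b)}/L>0$. We keep the use of disjoint seams from that proof, and replace its union bound by an isoperimetric inequality.

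\begin{theorem}[Talagrand~\cite{T93}; see also~\cite{EKLM22}]
\label{thm:tal}
There is a universal $c_0>0$ with the following property. Let $F:\{\pm1\}^n\to\{\pm1\}$, let $x$ be uniform, and put $\mu=\Prob(F(x)=1)$. If $V(x)$ is the number of coordinates whose reversal changes $F(x)$, then $\E\sqrt V\ge c_0\,\mu(1-\mu)$.
\end{theorem}

\begin{theorem}
\label{thm:sqrt}
For every $L\ge3$ and every bond $b$,
\begin{equation}
\label{eq:sqrt}
\E\sqrt{K_L^{(b)}}\ \ge\ \tfrac14c_0\,\sqrt{L-1}\;p_L(b).
\end{equation}
If multiplicity is observable, there is $\epsilon>0$ such that, along a subsequence of $L$ and for every $b$,
\[
\E\sqrt{K_L^{(b)}}\ge\epsilon\sqrt L,\qquad\Prob\bigl(K_L^{(b)}\ge\epsilon L\bigr)\ge\epsilon L^{-(d-1)/2}.
\]
\end{theorem}

{\bf Proof.} Take $L-1$ seams $S_j$ not containing $b$. Let $V_j$ be the number of $e\in S_j$ for which reversing the sign of $J_e$ alone changes $\sigma_b$. Each such $e$ has $b\in\pD(e)$, so $\sum_jV_j\le K_L^{(b)}$.

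Condition on all the $|J_e|$ and on the signs outside $S_j$. Then $\sigma_b=F(x)$, where the signs $x$ on $S_j$ are uniform, and the antiperiodic value is $F(-x)$. We have
\[
\Prob(F(x)\ne F(-x))\le2\min(\mu,1-\mu)\le4\mu(1-\mu).
\]
Applying Theorem~\ref{thm:tal} and averaging gives $\E\sqrt{V_j}\ge c_0p_L(b)/4$. By the Cauchy-Schwarz inequality, $\sum_j\sqrt{V_j}\le\bigl((L-1)K_L^{(b)}\bigr)^{1/2}$. This proves~(\ref{eq:sqrt}).

If multiplicity is observable, the reverse Fatou lemma gives $\limsup_Lp_L(b)>0$ for some $b$ in the window. The law of $K_L^{(b)}$ is the same for all $b$, so the first bound follows. The second follows, after decreasing $\epsilon$, from
\[
\E\sqrt{K_L^{(b)}}\le\sqrt{\epsilon L}+\sqrt{dL^d}\;\Prob\bigl(K_L^{(b)}\ge\epsilon L\bigr).\qquad\diamond
\]

{\bf Remark.} Jensen's inequality recovers the condition of~\cite{NS26b}. That condition is met if $K_L^{(b)}$ has order $L^d$ with probability $L^{-(d-1)}$ and is bounded otherwise. Theorem~\ref{thm:sqrt} excludes this, and requires probability at least of order $L^{-(d-1)/2}$. The exponent matches the Fisher-Huse bound on the stiffness exponent~\cite{FH88}, and the square-root gain is similar in spirit to that of~\cite{CCFS86}. Unconditional lower bounds on the volume of a critical droplet were obtained by Fourier methods in~\cite{C23}.

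\end{document}
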